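# Reading the word off the diagram: a short proof of the Fan–Green theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Green proved that the affine Temperley–Lieb algebra is faithfully represented by diagrams on a cylinder, and they determined the image. We give a short, self-contained proof over any commutative ring. The diagram of an alternating word shows how often each generator occurs, and which of two adjacent generators occurs first. These data determine the word up to commutations. They also give a closed formula for a word with a prescribed diagram.

## 1. The theorem

Fix $n\ge3$, a commutative ring $R$ and $\delta\in R$. The affine Temperley–Lieb algebra $TL$ is the unital $R$-algebra with generators $e_i$, for $i\in\mathbb Z/n$, and relations

$$e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(j\ne i\pm1).$$

**Words.** For a word $w=i_1\cdots i_r$ in the alphabet $\mathbb Z/n$, put $e_w=e_{i_1}\cdots e_{i_r}$. A *factor* is a block of consecutive letters. A *commutation* replaces a factor $ij$ by $ji$, where $j\ne i\pm1$. Two words are *equivalent* if they differ by a sequence of commutations.

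Let $w|_j$ be the word obtained from $w$ by deleting all letters other than $j-1$ and $j$. Commutations do not change $w|_j$. Call $w$ *alternating* if no $w|_j$ has two equal consecutive letters.

**Diagrams.** The *nodes* of the cylinder $(\mathbb R/n\mathbb Z)\times[0,1]$ are the $2n$ integer points on its boundary. A *diagram* is a finite family of disjoint simple curves, consisting of arcs that match the nodes in pairs and possibly some non-contractible loops. Diagrams are taken up to isotopy fixing the boundary. They form a basis of an $R$-algebra $\mathcal D$. The product $DD'$ is obtained by stacking $D$ on top of $D'$ and replacing each contractible loop by a factor $\delta$.

We draw a diagram as its periodic lift to the strip $\mathbb R\times[0,1]$, with horizontal coordinate $x$. The curves in the strip are its *strands*. A *cup* joins two top nodes, a *cap* joins two bottom nodes, and a *line* is the lift of a non-contractible loop.

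*Wall $i$* is the vertical segment $x=i+\frac12$. A strand *spans* a wall if it is a line or if its ends lie on opposite sides of the wall. Put

$$\nu_i(D)=\text{the number of strands of $D$ that span wall } i.$$

A diagram is *admissible* if it is the identity, or if it has a cup and all the $\nu_i$ are even.

In the diagram $E_i$, a semicircle $\cup$ joins the top nodes $i,i+1$ and a semicircle $\cap$ joins the bottom nodes $i,i+1$, periodically. All other strands are vertical. The $E_i$ satisfy the defining relations, so $e_i\mapsto E_i$ defines a homomorphism $\rho:TL\to\mathcal D$.

> **Theorem** (Fan–Green [FG, Theorem 4.5.2 and Corollary 4.5.1]).
>
> (a) The map $\rho$ is injective. More precisely, the elements $e_w$, one for each equivalence class of alternating words, form a basis of $TL$, and $\rho$ sends them to distinct diagrams.
>
> (b) These diagrams are exactly the admissible ones.

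Part (a) is proved in Section 2 and part (b) in Section 3. Section 4 translates the statement into the Hecke algebra notation of [FG]. Section 5 is a supplement that deduces their classification of cells.

### Previous work

The simplest proof of this theorem that I know of is the original one. It uses:

- Fan's monomial basis theorem;
- a descent criterion and two inductions on length [FG, 4.3.4–4.3.5];
- a classification of local configurations into four types [FG, 4.4.4–4.4.7];
- a four-case straightening rule that removes one generator from a diagram [FG, 4.4.8], two cases of which rest on an exhaustive check that is omitted;
- a final induction, with a separate argument for the diagrams at which straightening stops.

Presentations of related annular algebras and categories are given in [G1, P, MS, HT]. For the ordinary Temperley–Lieb algebra, East [E] proves the presentation by way of two submonoids and an auxiliary presentation. Algorithms that factor an ordinary diagram into generators appear in [EHS, FST].

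Several ingredients below are known, and all are proved here.

- Lemma 1 is essentially due to Green [G2]. I use the proof in [BJN, §2].
- Lemma 2 is a case of the projection lemma for partially commutative monoids; see [CP].
- Biagioli, Jouhet and Nadeau [BJN] encode alternating words by letter counts and relative orders, in order to enumerate them.
- The absence of doubling back and the crossing count in Lemma 3 appear in [FG, Lemma 4.3.5], with different proofs.

### What is new

The contribution is the proof. In addition to the numbers $\nu_i$, we record one sign at each top node: the direction of the strand that starts there. The diagram then displays every $w|_j$ directly. This makes the basis theorem, the descent criterion, the classification, the straightening rule and the induction on diagrams unnecessary. The monomial basis is obtained as a consequence, and part (b) follows from the explicit formula (2).

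## 2. Faithfulness

**Lemma 1.** *A word that is not alternating is equivalent to a word with a factor $ii$ or $i(i\pm1)i$.*

*Proof.* Call a factor $iui$ *bad* if the word $u$ omits $i-1$ or omits $i+1$. A word that is not alternating has a bad factor. Take a shortest one, $iui$, and suppose by symmetry that $u$ omits $i-1$.

By minimality, $u$ contains no $i$. So it contains at most one $i+1$, since two would be the ends of a shorter bad factor. All other letters of $u$ commute with $i$. Move the two letters $i$ inwards. ∎

**Lemma 2.** *If $u|_j=w|_j$ for all $j$, then $u$ and $w$ are equivalent.*

*Proof.* If $u$ is empty, so is $w$. Otherwise let $i$ be the first letter of $u$. Then $w|_i$ and $w|_{i+1}$ begin with $i$, so no $i\pm1$ precedes the first $i$ in $w$. Commute this $i$ to the front of $w$, delete the first letter of both words, and use induction on length. ∎

For a diagram $D$, suppose that the strand from top node $j$ has its other end at $x=j'$, on either boundary. Put

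$$t_j(D)=\operatorname{sign}(j'-j)\in\{-1,0,1\}.$$

Both $t_j$ and $\nu_j$ are isotopy invariants, and both depend only on $j$ modulo $n$.

**Lemma 3.** *If $w$ is alternating, then $\rho(e_w)$ is a single diagram $D_w$, with coefficient $1$. Moreover:*

1. *$\nu_i(D_w)$ is twice the number of letters $i$ in $w$;*
2. *$t_j(D_w)$ is $-1$, $0$ or $1$ according as $w|_j$ begins with $j-1$, is empty, or begins with $j$.*

*Proof.* Stack the diagrams $E_i$ for the letters of $w$, without deforming anything. The picture consists of semicircles and vertical segments. The semicircles that touch $x=j$ come from the letters of $w|_j$. Those of a letter $j-1$ lie on the left, and those of a letter $j$ lie on the right.

```
        o             top node j
        |
        \___/
         ___          letter j
        /   \
        |
    \___/
     ___              letter j-1
    /   \
        |
        \___/
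         ___          letter j
        /   \
        |
        o             bottom node j
```

A maximal vertical segment on $x=j$ either ends at a node, or joins the $\cap$ of one letter of $w|_j$ to the $\cup$ of the next. Since $w$ is alternating, these two semicircles lie on opposite sides of $x=j$. Hence **no curve turns back**: $x$ is weakly monotone along every curve of the picture.

In particular there is no closed curve in the strip, and so no contractible loop on the cylinder. A strand crosses wall $i$ once if it spans that wall, and otherwise not at all. The picture crosses wall $i$ twice for each letter $i$, which gives statement 1.

If $w|_j$ is empty, the strand from top node $j$ is vertical. Otherwise it descends to the $\cup$ of the first letter of $w|_j$ and keeps the horizontal direction it takes there. This gives statement 2. ∎

**Proof of (a).** By Lemma 1 and the relations, if $w$ is not alternating then $e_w$ equals $e_u$ or $\delta e_u$ for a shorter word $u$. So the $e_w$, one for each class of alternating words, span $TL$.

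Let $w$ be alternating. Each $w|_j$ is determined by its length and its first letter. By Lemma 3, the length is $\frac12\big(\nu_{j-1}(D_w)+\nu_j(D_w)\big)$ and the first letter is given by $t_j(D_w)$. By Lemma 2, $D_w$ therefore determines the class of $w$.

Thus $\rho$ sends the members of a spanning family to distinct members of a basis. So the family is a basis and $\rho$ is injective. ∎

## 3. The image

Define $b_j(D)$ in the same way as $t_j(D)$, using the strand from bottom node $j$. A strand with ends at $x=p$ and $x=q$, where $p\le q$, spans wall $i$ exactly when $p\le i<q$. In passing from wall $j-1$ to wall $j$, we gain the strands with $p=j<q$ and lose those with $p<j=q$. Hence

$$\nu_j-\nu_{j-1}=t_j+b_j.\tag{1}$$

**Lemma 4.** *A diagram is determined by the numbers $\nu_j$ and $t_j$.*

*Proof.* By (1), these numbers determine the $b_j$. Draw the diagram on the cylinder, transverse to the walls and with as few wall crossings as possible. The walls cut the cylinder into $n$ rectangles and the curves into pieces.

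No piece has both ends on the same wall, since an innermost such piece could be pushed across the wall, removing two crossings. So each strand passes through successive walls in one direction. It follows that wall $j$ is crossed exactly $\nu_j$ times, and that $t_j$ and $b_j$ give the directions in which the strands leave the two nodes $j$.

Consider the rectangle between walls $j-1$ and $j$. If $t_j=0$, one piece joins its two nodes and separates the walls, so there is no other piece.

Otherwise the top node is joined to the wall indicated by $t_j$. It is joined to the highest crossing point on that wall, because any higher points would have to be joined to each other. Likewise the bottom node is joined to the lowest point on the wall indicated by $b_j$. The remaining pieces run from one wall to the other and are disjoint, so they match the remaining points in order.

This determines each rectangle up to isotopy, and hence the diagram. ∎

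**Proof of (b).** The empty word gives the identity diagram. If $w$ is alternating and nonempty, its first letter gives a cup in $D_w$, and every $\nu_i(D_w)$ is even by Lemma 3. So $D_w$ is admissible.

Conversely, let $D$ have a cup and let $\nu_i(D)=2m_i$ for all $i$. Orient the edges of the $n$-cycle $\mathbb Z/n$ by $j\to j-1$ if $t_j=1$, and by $j-1\to j$ otherwise. The two ends of a cup have signs $1$ and $-1$, so this orientation is acyclic. Hence there is a word $c$, containing each letter once, in which $j$ precedes $j-1$ exactly when $t_j=1$. Put

$$w=c_1c_2c_3\cdots,\qquad\text{where $c_k$ consists of the letters $i$ of $c$ with } m_i\ge k,\text{ in order}.\tag{2}$$

This finite word contains each letter $i$ exactly $m_i$ times. We compute $w|_j$.

- If $t_j=1$, the strand from top node $j$ spans wall $j$, so $m_j\geq1$. By (1), $m_j-m_{j-1}\in\{0,1\}$. Hence $w|_j=j,\,j-1,\,j,\dots$ alternates and begins with $j$.
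- If $t_j=-1$, then in the same way $m_{j-1}\geq1$ and $m_{j-1}-m_j\in\{0,1\}$. Hence $w|_j$ alternates and begins with $j-1$.
- If $t_j=0$, a strand joins the two nodes $j$ and separates the strip. No strand spans wall $j-1$ or wall $j$, so $w|_j$ is empty.

Thus $w$ is alternating. By Lemma 3, $D_w$ has the same numbers $\nu_j$ and $t_j$ as $D$. By Lemma 4, $D=D_w$. ∎

This completes the proof of the theorem.

**Example.** Let $n=4$. Let $D$ have cups $\{1,4\}$ and $\{2,3\}$, caps in the same positions, and two lines. Then $(m_0,m_1,m_2,m_3)=(1,2,3,2)$ and $(t_0,t_1,t_2,t_3)=(-1,1,1,-1)$. We may take $c=2130$, and (2) gives

$$D=(E_2E_1E_3E_0)(E_2E_1E_3)(E_2).$$

**Remark.** Restricted to words without the letter $0$ and diagrams with $\nu_0=0$, the same proof gives the classical presentation of the ordinary Temperley–Lieb algebra.

## 4. Translation into the notation of Fan and Green

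**The algebra.** In [FG], $R=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. The algebra is defined as the quotient of the Hecke algebra of type $\widehat A_{n-1}$ by the elements

$$z_{ij}=T_iT_jT_i+T_iT_j+T_jT_i+T_i+T_j+1\qquad(j=i\pm1).$$

Put $e_i=v^{-1}(T_i+1)$. The quadratic relation $T_i^2=(v^2-1)T_i+v^2$ becomes $e_i^2=\delta e_i$. Given this, $z_{ij}=v^3(e_ie_je_i-e_i)$. The braid relation says $z_{ij}=z_{ji}$, so it is redundant in the quotient. Hence the quotient is $TL$.

**The basis.** The monomials of [FG] are indexed by the set $W_c$ of elements of the affine Weyl group that have no reduced word with a factor $i(i\pm1)i$. By Lemma 1, every reduced word of such an element is alternating.

For the converse we use Tits' theorem [T]. It says that a word is reduced if no sequence of commutations and braid moves produces a factor $ii$, and that any two reduced words of an element are related by such moves. Alternating words are closed under commutations and have no factor $ii$ or $i(i\pm1)i$. So each class of alternating words is the full set of reduced words of an element of $W_c$. Tits' theorem is needed only for this change of labels.

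**Admissibility.** Where we ask for a cup, [FG] asks for a cup, a cap or a line. These conditions agree. If there is no cup, the $n$ top nodes of the cylinder are joined to the $n$ bottom nodes, which excludes caps and lines.

## 5. Supplement: the cells

The classification of cells in [FG, Theorems 3.3.1 and 3.5.1] also follows quickly. I do not revisit their $a$-function.

Take $R$ and $\delta$ as in Section 4. By the theorem, the admissible diagrams form a monoid $\mathcal M$ if we discard contractible loops. The right, left and two-sided cells of [FG] are the classes of elements that generate the same right, left or two-sided ideal of $\mathcal M$.

Let $k$ be the number of cups of $D$ on the cylinder, which is also the number of caps. Let $\lambda$ be the number of lines, so $\lambda=0$ unless $k=n/2$. Let $\varepsilon$ be the parity of the number of cups that span wall $0$. The *type* of $D$ is $k$ if $k<n/2$, and $(k,\lambda,\varepsilon)$ if $k=n/2$.

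Write $D^*$ for the top-to-bottom reflection of $D$. Reflection reverses words, so it corresponds to inversion in $W_c$.

**Corollary.** *Two admissible diagrams lie in the same two-sided cell exactly when they have the same type. They lie in the same right (left) cell exactly when they have the same type and the same cups (caps). A right cell contains exactly one diagram with $D=D^*$ if $\lambda$ is even, and none otherwise.*

*Proof.* Since $t_j=0$ exactly when $b_j=0$, equation (1) shows that all $\nu_i$ have the same parity. So a diagram with a cup is admissible as soon as $\nu_0$ is even.

Right multiplication retains all existing cups and lines. Left multiplication retains all existing caps and lines. So $k$ and $\lambda$ are constant on two-sided cells, and a one-sided multiplication that stays in a two-sided cell leaves the cups, respectively the caps, unchanged. If $k=n/2$, then $\varepsilon$ can also be read from $\lambda$ and the caps, because $\nu_0$ is even. Hence $\varepsilon$ is unchanged too. This shows that the stated conditions are necessary.

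Now let $D$ and $D'$ have the same type and the same cups. If $k<n/2$, then $DD^*$ consists of these cups, their reflections and vertical strands, so $DD^*D'=D'$. If $k=n/2$, let $Y$ have the cups of $D^*$, the caps of $D'$ and no lines. It is admissible because the types agree, and $DY=D'$. Exchanging the roles of $D$ and $D'$ shows that they lie in one right cell. Left cells are treated symmetrically.

Next let $D$ and $D'$ have the same type, with $k>0$. (If $k=0$, both are the identity.) Form $D''$ from the cups of $D$, the caps of $D'$ and $\lambda$ lines, joining any remaining top and bottom nodes in order. If $k=n/2$, then $D''$ is admissible. Otherwise, shifting the joining by one step changes $\nu_0$ by $\pm1$, so we can choose $D''$ admissible. It lies in the right cell of $D$ and in the left cell of $D'$.

Finally, if $D=D^*$, every strand from top to bottom joins nodes in the same position, since an order-preserving involution is the identity. So there is exactly one symmetric diagram with given cups and given $\lambda$. It is admissible exactly when $\lambda$ is even. ∎

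To match the labels in [FG], note that a product of $k<n/2$ distinct commuting generators has type $k$. For even $n$, consider the two products of $r\geq1$ factors that alternate between $E_1E_3\cdots E_{n-1}$ and $E_0E_2\cdots E_{n-2}$. They have types $(n/2,r-1,0)$ and $(n/2,r-1,1)$.
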